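# Minimax Rényi Redundancy of Nonparametric Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax Rényi redundancy of a class of memoryless sources is shown to be asymptotically equal to the Rényi capacity of a white Gaussian noise channel whose inputs are the square roots of the densities in the class. This holds for every infinite, totally bounded class that satisfies a Lindeberg condition on pairs of sources, whatever its dimension or smoothness. The condition is necessary and sufficient for the underlying comparison of $\alpha$-mutual informations. Counterparts are proved for minimax regret and for sources with infinite memory. As consequences, the leading constant for Sobolev densities is found at every level of risk aversion, and risk aversion is shown to be free to first order exactly when the average redundancy is slowly varying.

## I. Introduction

A lossless code designed for a distribution $Q$ wastes $D(P^n\|Q)$ nats, on average, on $n$ symbols from a memoryless source $P$. If $P$ is only known to lie in a class $\mathcal P$, the best guarantee on this loss is the minimax redundancy. Guarding against the worst sequence leads instead to the minimax regret. Campbell's exponential cost [2], whose mismatch penalty was found by Sundaresan [3], lies between the two. For the class of all sources on $k$ letters, Yagli, Altuğ and Verdú [1] identified the minimax penalty with the *minimax Rényi redundancy*
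$$R_\lambda(n)=\inf_Q\sup_{P\in\mathcal P}D_{1+\lambda}(P^n\|Q),\tag{1}$$
where $\lambda$ measures risk aversion. For a subclass, their argument gives (1) for the scaled distributions proportional to $P^{1/(1+\lambda)}$. They also proved
$$R_\lambda(n)=\frac{k-1}2\log\frac{n}{2\pi(1+\lambda)^{1/\lambda}}+\log\frac{\Gamma^k(1/2)}{\Gamma(k/2)}+o(1),\tag{2}$$
which joins the results of Xie and Barron for $\lambda=0$ [4] and $\lambda=\infty$ [5].

Expansions such as (2) rest on Laplace's method in a fixed dimension. For infinite-dimensional classes, the general theory gives orders of growth. Rissanen, Speed and Yu [6] studied Lipschitz densities. Haussler and Opper [7] and Yang and Barron [8] bounded $R_0(n)$ by metric entropy, and Cesa-Bianchi and Lugosi [9] did so for $R_\infty(n)$. Sharper results exist for Gaussian observations. Xu and Liang [10] found exact predictive risks on ellipsoids, and Mourtada [11] expressed the regret through the Wills functional and characterized it up to universal constants. To our knowledge, no general formula for the leading term of (1) has been available, even at $\lambda=0$.

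This paper gives one. Let $G_\lambda(K,t)$ be the capacity of order $1+\lambda$ of the white Gaussian noise channel with input set $K$ and noise variance $1/t$. Under a Lindeberg condition, we show that
$$R_\lambda(n)\sim G_\lambda\big(\{2\sqrt p:P\in\mathcal P\},\,n\big).\tag{3}$$
Thus the leading term, constant included, depends only on the Hellinger distances within the class. The condition holds for every equicontinuous class of densities on a compact metric space that is bounded above and away from zero. We also treat $\lambda=\infty$ and sources with infinite memory. From these results we obtain
$$R_\lambda(n)\sim R_0(n)\quad\Longleftrightarrow\quad R_0(2n)\sim R_0(n).\tag{4}$$
So risk aversion, which affects only the constant term in (2), changes the leading term whenever $R_0(n)$ grows like a power of $n$.

The channel in (3) also appears in Nussbaum's equivalence theorem [12], but (3) does not follow from that theorem. Equivalence in Le Cam's sense fails at Hölder exponent $1/2$ [13]. Moreover, it controls total variation, whereas (1) is governed by exponentially rare events when $\lambda>0$.

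We use instead the more capable order of Körner and Marton [14], in a Rényi version of the kind studied by Hirche [15]. Replacing observations by Gaussian ones, one at a time, is Lindeberg's method; related universality results for posterior free energies appear in [16], [17]. The new ingredient is a one-letter estimate with a *relative* error that is uniform over all priors. It therefore survives any number of replacements, in any dimension.

Our results are of first order and do not recover the constant term in (2). They also exclude classes in which nearby sources differ substantially through large likelihood ratios, as happens near the faces of the simplex.

Section II fixes notation, Section III states the results, and Section IV proves them. The supporting lemmas are in the Appendices.

## II. Notation and Definitions

Logarithms are natural, and $\alpha=1+\lambda$ throughout. Expressions containing $1/\lambda$ are read as limits at $\lambda=0$. Lower-case letters denote densities with respect to a $\sigma$-finite measure $\mu$. The Rényi divergence is
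$$D_\alpha(P\|Q)=\frac1\lambda\log\int p^\alpha q^{-\lambda}\,d\mu .\tag{5}$$

Priors $w$ have finite support unless stated otherwise. For a nonnegative vector $x$, put $\|x\|_{\alpha,w}=(\sum_iw_ix_i^\alpha)^{1/\alpha}$. If a channel $W$ has the vector of output densities $p(y)=(p_i(y))_i$, its $\alpha$-mutual information is
$$I_\alpha(w,W)=\frac\alpha\lambda\log\int\|p(y)\|_{\alpha,w}\,d\mu(y).\tag{6}$$
Also, $I_\infty(w,W)=\log\int\max_{i:w_i>0}p_i\,d\mu$.

We use Nakiboğlu's general form of the redundancy-capacity theorem [18, Theorem 1]. For every family $\mathcal W$ of probability measures, viewed as a channel, and every $\alpha\in[1,\infty]$,
$$C_\alpha(\mathcal W):=\inf_Q\sup_{W\in\mathcal W}D_\alpha(W\|Q)=\sup_wI_\alpha(w,\mathcal W).\tag{7}$$
This capacity is nondecreasing in $\alpha$ and obeys data processing. It is additive over Cartesian products, as one sees by using product priors and product measures $Q$. Mixing $N$ measures $Q$ shows that
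$$\max_{c\le N}C_\alpha(\mathcal W_c)\le C_\alpha\Big(\bigcup_{c\le N}\mathcal W_c\Big)\le\max_{c\le N}C_\alpha(\mathcal W_c)+\log N.\tag{8}$$

The Gaussian channel $\mathsf N_t$ maps a point $x$ of a Hilbert space to $\sqrt t\,x+Z$, where $Z$ is standard white noise. For finitely many inputs, only the projection of the output on their span matters. By sufficiency, $m$ independent uses of $\mathsf N_t$ with the same input are equivalent to $\mathsf N_{mt}$. Define
$$G_\lambda(K,t)=\sup_{w\text{ on }K}I_\alpha(w,\mathsf N_t).\tag{9}$$
This depends only on the distances in $K$. Note that $D_\alpha(\mathsf N_t(x)\|\mathsf N_t(x'))=\alpha t\|x-x'\|^2/2$.

We identify a source $P$ with the point $2\sqrt p\in L^2(\mu)$, and write $K_{\mathcal P}$ for the image of $\mathcal P$. We use two distances:
$$d(P,P')=2\|\sqrt p-\sqrt{p'}\|_2,\qquad d_\infty(P,P')=\|\log(p/p')\|_\infty .\tag{10}$$
The class $\mathcal P$ is **$\lambda$-regular** if for every $\epsilon>0$ there is $r>0$ such that, for all $P,P'\in\mathcal P$,
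$$d(P,P')\le r\quad\Longrightarrow\quad D_\alpha(P\|P')\le(1+\epsilon)\frac\alpha2d^2(P,P').\tag{11}$$
As Appendix B shows, this is a Lindeberg condition: likelihood ratios far from 1 contribute negligibly to small divergences. By Lemma 5, a class that is totally bounded in $d_\infty$ is totally bounded in $d$ and is $\lambda$-regular for every finite $\lambda$.

For $\lambda<\infty$, let
$$f_\lambda(x,q)=\frac{x^\alpha q^{-\lambda}-\alpha x+\lambda q}{\alpha\lambda}\ge0,\qquad\bar f_\lambda(x,q)=f_\lambda(x,q)+f_\lambda(q,x),\tag{12}$$
with $f_\lambda(0,0)=0$ and $f_\lambda(x,0)=\infty$ for $x>0$. Then
$$\int f_\lambda(p,q)\,d\mu=\frac{e^{\lambda D_\alpha(P\|Q)}-1}{\alpha\lambda}.\tag{13}$$
Finally, define
$$\Psi_w(x)=\frac{\|x\|_{\alpha,w}-\|x\|_{1,w}}\lambda=\min_q\sum_iw_if_\lambda(x_i,q),\tag{14}$$
where the minimum is attained at $q=\|x\|_{\alpha,w}$. With $J(w,W)=\int\Psi_w(p(y))\,d\mu(y)$, we have
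$$I_\alpha(w,W)=\frac\alpha\lambda\log\big(1+\lambda J(w,W)\big).\tag{15}$$

## III. Statement of the Results

Theorem 1 compares a sample with a Gaussian observation, prior by prior. Theorems 2–4 deduce the asymptotics of the redundancy, and Theorems 5 and 6 quantify the effect of $\lambda$. The channel $P\mapsto P^n$ is denoted by $\mathsf S_n$.

**Theorem 1** (*Gaussian Comparison Theorem*). *Let $\lambda\in[0,\infty)$. The class $\mathcal P$ is $\lambda$-regular if and only if the following holds. For every $\delta\in(0,1)$ there is $r>0$ such that*
$$I_\alpha(w,\mathsf N_{(1-\delta)n})\le I_\alpha(w,\mathsf S_n)\le I_\alpha(w,\mathsf N_{(1+\delta)n})\tag{16}$$
*for all $n\ge1$ and all priors $w$ on $\mathcal P$ whose support has $d$-diameter at most $r$. Moreover, a $\lambda$-regular class is $0$-regular.*

There is no additive error in (16), and $r$ depends neither on $n$ nor on the size of the support.

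**Theorem 2** (*Asymptotic Behavior of Minimax Rényi Redundancy*). *Let $\lambda\in[0,\infty)$, and let $\mathcal P$ be $\lambda$-regular and totally bounded in $d$. For every $\delta\in(0,1)$ there is $N<\infty$ such that, for all $n$,*
$$|R_\lambda(n)-G_\lambda(K_{\mathcal P},n)|\le\delta\,G_\lambda(K_{\mathcal P},n)+\log N.\tag{17}$$
*If $\mathcal P$ is infinite, then $R_\lambda(n)\sim G_\lambda(K_{\mathcal P},n)$.*

**Example** (*Densities of arbitrarily low smoothness*). Fix $s>0$ and $0<A\le1-2^{-s}$. Let $E$ be the set of Haar series $x=\sum_{j\ge0}\sum_{k<2^j}\theta_{jk}\psi_{jk}$ on $[0,1]$ with $|\theta_{jk}|\le A2^{-j(s+1/2)}$. Then $|x|\le1$, and the densities defined by $2\sqrt p=x+\sqrt{4-\|x\|_2^2}$ form a class that is totally bounded in $d_\infty$.

The set $K_{\mathcal P}$ projects onto $E$ and lies in $[0,2]+E$. Hence $G_\lambda(K_{\mathcal P},n)=G_\lambda(E,n)+O(\log n)$. Theorem 2 and additivity give, for every finite $\lambda$,
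$$R_\lambda(n)\sim\sum_{j\ge0}2^j\,G_\lambda\big([-A,A],\,2^{-j(2s+1)}n\big).\tag{18}$$
This is a sum of capacities of scalar amplitude-constrained channels, and it is of order $n^{1/(2s+1)}$.

The next result covers the worst-case criterion. Here $G_\infty(K,n)$ is the logarithm of the Wills functional of $\sqrt{n/2\pi}\,K$, in the sense of [11].

**Theorem 3** (*Asymptotic Behavior of Minimax Regret*). *Suppose that for some $v\in(0,2)$ and all $\epsilon>0$, the class $\mathcal P$ is covered by $\exp(A\epsilon^{-v})$ balls of $d_\infty$-radius $\epsilon$. Put $\gamma=v/(v+2)$. Then*
$$R_\infty(n)=G_\infty(K_{\mathcal P},n)+o(n^\gamma).\tag{19}$$
*Moreover, there is $C=C(A,v)$ such that, for all $n$ and $\lambda$,*
$$0\le R_\infty(n)-R_\lambda(n)\le C\alpha^{-\frac{2-v}{2+v}}n^\gamma+C.\tag{20}$$

The restriction $v<2$ is necessary. In the Example, $v=1/s$ and $R_\infty(n)=O(n)$. However, $G_\infty([-A,A],t)=\log(1+2A\sqrt{t/2\pi})$, so $G_\infty(K_{\mathcal P},n)=\infty$ when $s\le1/2$.

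We turn to sources with memory on a finite alphabet $\mathcal Y$. Fix $B>0$ and $\beta\in(0,1)$. Let $\mathcal M$ be the set of conditional distributions $g(y|x)$ of a symbol given an infinite past such that $g\ge e^{-B}$ and
$$|\log g(y|x)-\log g(y|x')|\le B\beta^m\tag{21}$$
whenever the $m\ge0$ most recent symbols of $x$ and $x'$ agree. Each $g$ has a stationary law $\nu_g$ on pasts. All sources are started from one fixed past, and $R_\lambda(n)$ is the capacity (7) of their laws on $\mathcal Y^n$.

**Theorem 4** (*Sources with Memory*). *Let $\lambda\in[0,\infty)$ and $\delta\in(0,1)$. There are constants $c_0,C>0$ such that the following holds for all large $n$ and every class $\mathcal G\subset\mathcal M$.*

*Partition $\mathcal G$ into $N$ cells, in each of which $\sup_{x,y}|\log(g/g')|\le c_0/\log n$. Choose $g_c$ in cell $c$. Let $K_c$ be the set of functions $2\sqrt g$ with $g$ in that cell, regarded as a subset of $L^2(\nu_{g_c}\otimes\text{counting measure})$. Then*
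$$(1-\delta)\max_cG_\lambda(K_c,n)-C\le R_\lambda(n)\le(1+\delta)\max_cG_\lambda(K_c,n)+\log N+C.\tag{22}$$
*There is always such a partition with $\log N\le(\log n)^C$.*

Thus (22) gives the leading term for every class whose redundancy grows faster than all powers of $\log n$.

In the next theorem, $R_0(t)$ means $R_0(\lceil t\rceil)$.

**Theorem 5** (*The Price of Risk Aversion*). *Let $\lambda\in(0,\infty)$ and $\zeta\ge1$, and put $\chi(\zeta)=1-\frac\alpha\lambda(1-1/\zeta)^2$. For every bounded set $K$ and every $t>0$,*
$$\chi(\zeta)\,G_0(K,\zeta^2t)\le G_\lambda(K,t)\le G_0(K,\alpha t).\tag{23}$$
*Consider either an infinite class satisfying the hypotheses of Theorem 2, or a subclass of $\mathcal M$ for which $R_0(n)$ grows faster than all powers of $\log n$. Then*
$$(\chi(\zeta)-o(1))\,R_0(\zeta^2n)\le R_\lambda(n)\le(1+o(1))\,R_0((1+\lambda)n),\tag{24}$$
*and the equivalence (4) holds.*

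The two bounds in (23) agree asymptotically as $t\to0$ when $K$ has two points and $\zeta=\alpha$. If $R_0(n)\sim cn^\gamma$ with $\gamma>0$, then (24) places all limit points of $R_\lambda(n)/R_0(n)$ between $\max_\zeta\zeta^{2\gamma}\chi(\zeta)>1$ and $(1+\lambda)^\gamma$.

Finally, we give a counterpart of (2) for a nonparametric class. Let $e_0=1,e_1,e_2,\dots$ be the real trigonometric basis on the circle of length 1, and put $a_j=(2\pi\lceil j/2\rceil)^s$.

**Theorem 6** (*Sobolev Densities*). *Fix $s>1/2$, $L>0$ and $p_0\in(0,1)$. Let $\mathcal P$ consist of the densities $p\ge p_0$ with $\sum_{j\ge1}a_j^2\langle2\sqrt p,e_j\rangle^2\le L^2$. For every $\lambda\in[0,\infty]$,*
$$R_\lambda(n)\sim\frac{2s+1}2\Big(\frac{\kappa_\lambda}\pi\Big)^{\frac{2s}{2s+1}}(L^2n)^{\frac1{2s+1}},\qquad\kappa_\lambda=\int_0^\infty\frac{(1+\lambda-u^{2s})_+}{1+\lambda+\lambda u^{2s}}\,du.\tag{25}$$
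*In particular, $\kappa_0=\frac{2s}{2s+1}$ and $\kappa_\infty=\frac{\pi/2s}{\sin(\pi/2s)}$.*

For $s=1$, the ratio of regret to average redundancy tends to $(3\pi/4)^{2/3}\approx1.77$.

## IV. Proofs

### A. Proof of Theorem 1

Products of vectors are taken coordinatewise. For a nonnegative vector $x$ with $\|x\|_{\alpha,w}>0$, let $w^x_i=w_ix_i^\alpha/\|x\|_{\alpha,w}^\alpha$. Since $\|x\,p(y)\|_{\alpha,w}=\|x\|_{\alpha,w}\|p(y)\|_{\alpha,w^x}$, we have
$$\int\Psi_w(x\,p(y))\,d\mu(y)=\Psi_w(x)+\|x\|_{\alpha,w}\,J(w^x,W).\tag{26}$$
At $\lambda=0$ this is the chain rule for mutual information.

Suppose that $J(w',W)\le J(w',W')$ for every prior $w'$ on the support of $w$. Let $U$ be any channel with the same input and conditionally independent output. Integrating (26), with $x$ the density vector of $U$, gives
$$J(w,U\times W)\le J(w,U\times W').\tag{27}$$

*Sufficiency.* Let $\mathcal P$ be $\lambda$-regular. By (11) and (13), for every $\epsilon>0$ and all sufficiently close pairs in $\mathcal P$,
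$$\int\bar f_\lambda(p,p')\,d\mu\le(1+\epsilon)\,d^2(P,P').\tag{28}$$
Apply both parts of Lemma 2 with accuracy $\delta/3$. For small $r$ and every prior $w'$ whose support has diameter at most $r$, they give
$$J(w',\mathsf N_{1-\delta})\le J(w',\mathsf S_1)\le J(w',\mathsf N_{1+\delta}).$$
Use (27) to replace the $n$ observations one at a time. In view of (15), this proves (16).

*Necessity.* Let $d(P,P')\le r$, take $n=1$, and let $w$ put mass $u$ on $P$ and $1-u$ on $P'$. As $u\downarrow0$, we have $\Psi_w(p,p')/u\to f_\lambda(p,p')$ pointwise. For the Gaussian channel, choosing $q$ in (14) to be the density of the second input gives an upper bound on $J$. By Fatou's lemma, (13) and the right side of (16),
$$\frac{e^{\lambda D_\alpha(P\|P')}-1}{\alpha\lambda}\le\liminf_{u\downarrow0}\frac{J(w,\mathsf S_1)}u\le\frac{e^{\lambda\alpha(1+\delta)d^2(P,P')/2}-1}{\alpha\lambda}.$$
This is (11).

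Finally, $\bar f_0\le\bar f_\lambda$ by (41) below. So (28) for $\lambda$ implies (28) for $0$. The sufficiency proof used only (28), and hence (16) holds at $\lambda=0$. By necessity, the class is $0$-regular. ∎

### B. Proof of Theorem 2

Partition $\mathcal P$ into $N$ cells of diameter at most $r$, with $r$ from Theorem 1. Let $K_c$ be the image of cell $c$, and let $R_{\lambda,c}(n)$ be its redundancy. Maximize (16) over priors on the cell and apply Lemma 3:
$$(1-\delta)G_\lambda(K_c,n)\le R_{\lambda,c}(n)\le(1+\delta)G_\lambda(K_c,n).$$
Applying (8) to both channels gives (17).

If $\mathcal P$ is infinite, the uniform prior on $M$ distinct points shows that $\liminf_nG_\lambda(K_{\mathcal P},n)\ge\log M$ for every $M$. So $G_\lambda(K_{\mathcal P},n)\to\infty$, and the last assertion follows on letting $\delta\downarrow0$. ∎

### C. Proof of Theorem 3

We prove (20) simultaneously for $R$ and for $G$. In this proof, $C$ depends only on $A$ and $v$. Fix a finite subclass $F$. For $i\in F$, let $p_i$ be the output density of $\mathsf S_n$ or of $\mathsf N_n$, according to the case.

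Partition $F$ into $N$ cells, each within $d_\infty$-distance $r$ of one of its members $c$, with $\log N\le Cr^{-v}$. Put $M_c=\max_ip_i/p_c$, where the maximum is over the cell of $c$.

Under $p_c$, the process $\log(p_i/p_c)$ has nonpositive mean and vanishes at $i=c$. Its centered increments are sub-Gaussian with variance proxy $nd_\infty^2$. For $\mathsf S_n$ this is Hoeffding's lemma, and for $\mathsf N_n$ it follows from $d\le d_\infty$ (Lemma 5). Dudley's tail bound [19, Theorem 8.1.6] therefore gives, for $u\ge0$,
$$\mathbb P_c\big[\log M_c>C\sqrt n\,(r^{1-v/2}+ru)\big]\le2e^{-u^2}.$$
Integrating this bound,
$$\frac1\alpha\log\mathbb E_cM_c^\alpha\le C\big(\sqrt n\,r^{1-v/2}+\alpha nr^2+1\big).\tag{29}$$

By Hölder's inequality,
$$\int\max_{i\in F}p_i\le\Big(\int\max_cp_c\Big)^{\lambda/\alpha}\Big(\sum_c\mathbb E_cM_c^\alpha\Big)^{1/\alpha}.$$
Taking the uniform prior on the centers in (6) gives $\int\max_cp_c\le N^{1/\alpha}e^{C_\alpha}$, where $C_\alpha$ is the capacity of the whole class. Hence
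$$\log\int\max_{i\in F}p_i\le C_\alpha+C\big(r^{-v}/\alpha+\sqrt n\,r^{1-v/2}+\alpha nr^2+1\big).$$
Choose $r=(\alpha^2n)^{-1/(v+2)}$ and take the supremum over $F$. This proves (20) and its analog for $G$.

For fixed finite $\lambda$, (8) gives $G_\lambda(K_{\mathcal P},n)\le Ar^{-v}+\alpha nr^2/2$ for every $r$. So $G_\lambda(K_{\mathcal P},n)=O(n^\gamma)$, and Theorem 2 gives $R_\lambda(n)-G_\lambda(K_{\mathcal P},n)=o(n^\gamma)$. Combine this with the two versions of (20) and let $\lambda\to\infty$ to obtain (19). ∎

### D. Proof of Theorem 4

It suffices to prove (22) for small $\delta$, with a fixed multiple of $\delta$ in place of $\delta$. Below, $O(\cdot)$ hides absolute constants unless a subscript is shown. Put $\epsilon=c_0/\log n$. Fix a cell $c$ and a prior $w$ on sources $g_i$ in it. Expectations are under $g_c$, and $X_t$ is the past after $t$ symbols. Define
$$h_{ij}(x)=4\sum_y\Big(\sqrt{g_i(y|x)}-\sqrt{g_j(y|x)}\Big)^2,\qquad d_{ij}^2=\int h_{ij}\,d\nu_{g_c}.$$
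The $d_{ij}$ are the distances in $K_c$, and $d_{ij}\le\epsilon$.

*Step 1: averaging the past.* Write $h_{ij}=8-8\sum_y\sqrt{g_ig_j}$. By (21), it lies within $8(e^{B\beta^m}-1)$ of a nonnegative function of the last $m$ symbols. Choose $m$ of order $\log n$ so that this error is at most $1/n$, and put $T=2m$. By Lemma 4, for large $n$ and $t>T$,
$$\big|\mathbb E[h_{ij}(X_{t-1})\mid Y^{t-1-T}]-d_{ij}^2\big|\le\delta d_{ij}^2+3/n.\tag{30}$$
Choose $c_0$ so that $8\alpha T\epsilon\le\delta$.

*Step 2: one replacement.* Fix $\sigma\in[1/2,2]$. Let $Z_t$ be the value of $J$ for the observation consisting of $Y^t$ and $n-t$ independent uses of $\mathsf N_\sigma$. Let $M_t$ be its value for $Y^{t-1}$ and $n-t$ such uses.

Fix $t>T$. Let $\phi(z)$ be the density vector of the $n-t$ Gaussian outputs. Let $\ell_k$ be the vector of likelihood ratios of $Y^k$ relative to $g_c$. Put
$$A_{ij}(x)=\|x\|_{\alpha,w}\,w_i^xw_j^x,\qquad a_{ij}(\ell)=\int A_{ij}(\ell\,\phi(z))\,dz.$$
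Then $\sum_{ij}\mathbb Ea_{ij}(\ell_{t-1})=1+\lambda M_t$.

For large $n$, Lemma 2(i) applies to the conditional laws of $Y_t$, by (40), and Lemma 2(ii) applies to $\mathsf N_\sigma$. Thus (26) gives
$$Z_t-M_t=\frac{1+O(\delta)}4\sum_{ij}\mathbb E[a_{ij}(\ell_{t-1})h_{ij}(X_{t-1})],\tag{31}$$
$$Z_{t-1}-M_t=\sigma(1+O(\delta))S_t,\qquad S_t:=\frac14\sum_{ij}d_{ij}^2\,\mathbb Ea_{ij}(\ell_{t-1}).\tag{32}$$

We have $A_{ij}(x)=w_iw_jx_i^\alpha x_j^\alpha\|x\|_{\alpha,w}^{1-2\alpha}$. Also, the coordinates of $\ell_{t-1}$ and $\ell_{t-1-T}$ differ by factors of at most $e^{T\epsilon}$. Therefore $a_{ij}(\ell_{t-1})$ and $a_{ij}(\ell_{t-1-T})$ differ by a factor of at most $e^{4\alpha T\epsilon}\le e^{\delta/2}$. Replace the former by the latter in (31), apply (30), and change back:
$$Z_t-M_t=(1+O(\delta))S_t+O(1/n)(1+\lambda M_t).\tag{33}$$

*Step 3: summation.* Let $C_0$ be a large absolute constant. Since $M_t\le\min\{Z_t,Z_{t-1}\}$, (32) and (33) give
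$$\begin{aligned}Z_t&\le Z_{t-1}+O(1/n)(1+\lambda Z_{t-1})&&\text{if }\sigma=1+C_0\delta,\\ Z_{t-1}&\le Z_t+O(1/n)(1+\lambda Z_t)&&\text{if }\sigma=1-C_0\delta.\end{aligned}$$
By (15), each step changes $I_\alpha$ by at most $O(\alpha/n)$ in the relevant direction.

Sum over $T<t\le n$. The first $T$ symbols have capacity at most $T\epsilon\le1$, so the $\alpha$-mutual information of $Y^n$ lies between
$$I_\alpha(w,\mathsf N_{(1-C_0\delta)(n-T)})-O(\alpha)\quad\text{and}\quad G_\lambda(K_c,(1+C_0\delta)n)+O(\alpha).$$
Maximize over $w$, and apply Lemma 3 and (8). Since $T\le\delta n$ for large $n$, this proves (22).

To construct the partition, choose $m'$ minimal with $B\beta^{m'}\le\epsilon/4$. Fix one past for each string of $m'$ recent symbols, and quantize $\log g(y|x)\in[-B,0]$ at these pasts in steps of $\epsilon/2$. The resulting cells have diameter at most $\epsilon$. Their number satisfies $\log N\le|\mathcal Y|^{m'+1}\log(2+2B/\epsilon)$, which is bounded by a power of $\log n$. ∎

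### E. Proof of Theorem 5

By (9), it suffices to prove (23) for finite $K$ in a Euclidean space.

*Upper bound.* We use Gaussian smoothing with reverse hypercontractivity, an idea used for converse theorems in [20]. Let $(Z,Z')$ be standard Gaussian vectors with $Z=\rho Z'+\sqrt{1-\rho^2}Z''$, where $Z''$ is an independent standard Gaussian vector and $\rho^2=1/\alpha$. Borell's inequality [21], for the exponents $0$ and $-\lambda$, states that every positive function $\varphi$ satisfies
$$\frac1\lambda\log\mathbb E\big[(\mathbb E[\varphi(Z')|Z])^{-\lambda}\big]\le-\mathbb E\log\varphi(Z').\tag{34}$$

Let $Q'$ be the capacity-achieving output distribution for $G_0(K,\alpha t)$. It is a Gaussian mixture. Let $Q$ be its image under $y\mapsto\rho y+\sqrt{1-\rho^2}Z''$. This random map sends $\mathsf N_{\alpha t}(x)$ to $\mathsf N_t(x)$.

For $x\in K$, let $\varphi(z)$ be the value of $dQ'/d\mathsf N_{\alpha t}(x)$ at $\sqrt{\alpha t}\,x+z$. Then $\mathbb E[\varphi(Z')|Z]$ is the value of $dQ/d\mathsf N_t(x)$ at $\sqrt t\,x+Z$. So (34) reads
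$$D_\alpha(\mathsf N_t(x)\|Q)\le D(\mathsf N_{\alpha t}(x)\|Q')\le G_0(K,\alpha t).$$

*Lower bound.* Let $X\sim w$, and let $\mathsf B$ be an independent Brownian motion. For $0\le u\le t$, put
$$\tilde Y_u=\zeta uX+\mathsf B_u,\qquad m_u=\mathbb E[X|\tilde Y_u],\qquad Y_u=\tilde Y_u-(\zeta-1)\int_0^um_{u'}\,du'.$$
The function expressing $m_u$ in terms of $\tilde Y_u$ is bounded and uniformly Lipschitz. By Picard iteration, $\tilde Y$ is therefore a causal function of $Y$. Duncan's formula [22] now gives
$$I:=I(X;Y)=I_1(w,\mathsf N_{\zeta^2t})=\frac{\zeta^2}2\int_0^t\mathbb E\|X-m_u\|^2\,du.$$

Let $V_x$ be the law of $Y$ given $X=x$, and let $W_x$ be the law of $(ux+\mathsf B_u)_{u\le t}$. The channel $W$ is equivalent to $\mathsf N_t$. Since $dY_u=X\,du+(\zeta-1)(X-m_u)\,du+d\mathsf B_u$, Girsanov's theorem gives
$$\sum_xw_xD(V_x\|W_x)=(1-1/\zeta)^2I.$$
For every $Q$, Jensen's inequality yields
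$$D_\alpha(W_x\|Q)\ge D(V_x\|Q)-\frac\alpha\lambda D(V_x\|W_x).$$
Averaging over $w$ bounds $\max_xD_\alpha(W_x\|Q)$ below by $\chi(\zeta)I$. Optimizing over $Q$ and $w$ completes the proof of (23).

*Transfer to sources.* For memoryless classes, (24) follows from (23) and Theorem 2 at the orders $\lambda$ and $0$. For subclasses of $\mathcal M$, use one partition with polylogarithmic $\log N$ that is fine enough for both orders and for the blocklengths $n$, $\lceil\alpha n\rceil$ and $\lceil\zeta^2n\rceil$. Apply (23) to each cell and then use (22). In both cases, Lemma 3 absorbs the rounding.

*Proof of (4).* If $R_0(2n)\sim R_0(n)$, then $R_0(\alpha n)\sim R_0(n)$ by iteration and monotonicity. Since $R_0\le R_\lambda$, (24) gives $R_\lambda(n)\sim R_0(n)$.

Conversely, suppose that $R_\lambda(n)\sim R_0(n)$. For $\zeta$ near 1, (24) gives $\limsup_tR_0(\zeta^2t)/R_0(t)\le1/\chi(\zeta)$. Take $\zeta=2^{1/(2k)}$ and iterate $k$ times:
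$$\limsup_{t\to\infty}\frac{R_0(2t)}{R_0(t)}\le\big(1-O_\lambda(k^{-2})\big)^{-k}.$$
The right side tends to 1 as $k\to\infty$. ∎

### F. Proof of Theorem 6

Let $E=\{\sum_{j\ge1}x_je_j:\sum_ja_j^2x_j^2\le L^2\}$. Its metric entropy in the supremum norm is $O(\epsilon^{-1/s})$ [23]. Since $K_{\mathcal P}\subset[0,2]+E$ and $p\ge p_0$, Theorems 2 and 3 apply with $v=1/s$. By (20) and $\kappa_\lambda\to\kappa_\infty$, it suffices to treat finite $\lambda$.

Let $E_k\subset E$ be the subset on which $x_1=\dots=x_k=0$. Its elements tend uniformly to zero as $k\to\infty$. For a large fixed $k$, the formula $2\sqrt p=x+\sqrt{4-\|x\|_2^2}$ therefore maps $E_k$ into $\mathcal P$. Data processing and additivity give
$$G_\lambda(E_k,n)\le G_\lambda(K_{\mathcal P},n)\le G_\lambda(E,n)+O(\log n).\tag{35}$$
We evaluate both sides by a Lagrangian calculation for parallel Gaussian channels, in the manner of [24].

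For $0<b\le\alpha$, put
$$\Pi(b)=\frac{\alpha-b}{b(\alpha+\lambda b)},\qquad c(b)=\frac12\int_b^\alpha\Pi(u)\,du,\qquad\sigma^2(b)=\frac\lambda\alpha+\frac1b.$$
A Gaussian integration gives
$$D_\alpha\big(\mathcal N(\xi,1)\,\|\,\mathcal N(0,\sigma^2(b))\big)=\frac b2\xi^2+c(b).\tag{36}$$
For $\eta>0$, let $b_j=\min\{\eta a_j^2,\alpha\}$ and $Q^*=\prod_j\mathcal N(0,\sigma^2(b_j))$. Since $a_j\sim(\pi j)^s$, comparison of monotone sums with integrals gives, as $\eta\to0$,
$$\sum_ja_j^2\Pi(b_j)\sim\frac{\kappa_\lambda}\pi\eta^{-1-1/(2s)},\qquad\sum_jc(b_j)\sim\frac{s\kappa_\lambda}\pi\eta^{-1/(2s)}.\tag{37}$$
The second relation uses $\int_0^{\alpha^{1/(2s)}}c(u^{2s})\,du=s\kappa_\lambda$, which follows by integration by parts.

*Achievability.* By (36) with $\xi_j=\sqrt n\,x_j$,
$$G_\lambda(E,n)\le\frac\eta2nL^2+\sum_jc(b_j).$$
Choose $\eta$ so that $\kappa_\lambda\eta^{-1-1/(2s)}/\pi=nL^2$. By (37), this bound is asymptotic to the right side of (25).

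*Converse.* Choose $\eta$ in the same way with $(1-\delta)nL^2$ in place of $nL^2$. Keep only the finitely many coordinates with $j>k$ and $b_j<\alpha$. Dropping the first $k$ coordinates does not affect (37). Let $\omega$ be the Gaussian prior $\prod_j\mathcal N(0,\Pi(b_j))$ on $\xi$.

Let $V_\xi$ have density proportional to $\phi_\xi^\alpha(q^*)^{-\lambda}$, where $\phi_\xi$ is the density of $\mathcal N(\xi,\mathrm{Id})$. In a coordinate with parameters $b$ and $\sigma^2$, this law is $\mathcal N(b\sigma^2\xi,\,b\sigma^2/\alpha)$. Since $b^2\sigma^4\Pi(b)+b\sigma^2/\alpha=\sigma^2$, we have $\int V_\xi\,d\omega=Q^*$.

For any $Q$, Jensen's inequality gives
$$D_\alpha(\mathsf N_1(\xi)\|Q)\ge D_\alpha(\mathsf N_1(\xi)\|Q^*)+\int\log\frac{q^*}q\,dV_\xi.\tag{38}$$
Let $S$ be the event $(1-2\delta)nL^2\le\sum_ja_j^2\xi_j^2\le nL^2$. Because $a_j^2\Pi(b_j)\le1/\eta=o(n)$, Chebyshev's inequality gives $\omega(S)\to1$.

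Average (38) over $\omega(\cdot|S)$. The mixture $\bar V$ of the $V_\xi$ satisfies $\bar V\le Q^*/\omega(S)$. So the last term averages to
$$D(\bar V\|Q)-D(\bar V\|Q^*)\ge\log\omega(S).$$
On $S$ we have $\xi/\sqrt n\in E_k$. Therefore (36) gives
$$G_\lambda(E_k,n)\ge\frac\eta2(1-2\delta)nL^2+\sum_{j>k}c(b_j)-o(1).$$
Apply (37) and let $\delta\downarrow0$. Together with (35) and Theorem 2, this proves (25). ∎

## Appendix A. A Pointwise Inequality

For $u,u'\ge0$, write $\tau(u,u')=\log(u/u')$, with $\tau(0,0)=0$.

**Lemma 1.** *For every $\lambda\in[0,\infty)$ and $\delta\in(0,1)$ there is $\eta>0$ with the following property. Let $w$ be any prior and $x$ any nonnegative vector. Let $U,U'$ be independent copies of $\sqrt{x_i}$ with $i\sim w$, and put $\tau=\tau(U,U')$. Then*
$$\begin{aligned}\Psi_w(x)&\le(1+\delta)\,\mathbb E(U-U')^2+\mathbb E\big[f_\lambda(U^2,U'^2);\,|\tau|>\eta\big],\\ \Psi_w(x)&\ge(1-\delta)\,\mathbb E\big[(U-U')^2;\,|\tau|\le\eta\big].\end{aligned}$$

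*Proof.* We may assume $\mathbb EU>0$. Let $H(u,m)=f_\lambda(u^2,m^2)-2(u-m)^2$. Both $H$ and $\partial_mH$ vanish at $m=u$, and
$$\partial_m^2H=\frac{2(2\lambda+1)}\alpha\Big(\big(u/m\big)^{2\alpha}-1\Big).\tag{39}$$
Thus $H(u,\cdot)$ is convex and nonnegative on $(0,u]$, and nonpositive on $[u,\infty)$. It follows that its positive part $H_+(u,\cdot)$ is convex on $[0,\infty)$. By Taylor's theorem,
$$|\tau(u,m)|\le\eta\quad\Longrightarrow\quad|H(u,m)|\le2(e^{2\alpha\eta}-1)(u-m)^2.\tag{40}$$

*Upper bound.* Take $q=(\mathbb EU)^2$ in (14) and apply Jensen's inequality:
$$\Psi_w(x)\le2\operatorname{Var}U+\mathbb EH_+(U,\mathbb EU')\le\mathbb E(U-U')^2+\mathbb EH_+(U,U').$$
Bound $H_+$ by (40) where $|\tau|\le\eta$, and by $f_\lambda$ elsewhere.

*Lower bound.* Put $m^2=\|x\|_{\alpha,w}$, so that $\Psi_w(x)=\mathbb Ef_\lambda(U^2,m^2)$. By (39) and (40), there is $\kappa=\kappa(\lambda,\delta)\in(0,1)$ such that
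$$f_\lambda(u^2,m^2)\ge(2-\delta)(u-m)^2\qquad\text{for all }u\ge(1-\kappa)m.$$
Let $V=\max\{U,(1-\kappa)m\}$, and define $V'$ likewise from $U'$. Since $f_\lambda(\cdot,m^2)$ decreases on $[0,m^2]$,
$$\Psi_w(x)\ge(2-\delta)\,\mathbb E(V-m)^2.$$

Suppose that $|\tau|\le\eta$. If both $U$ and $U'$ are at least $(1-\kappa)m$, then $U-U'=V-V'$. Otherwise the smaller one, say $U$, is below $(1-\kappa)m$, and
$$|U-U'|\le(e^\eta-1)m=\frac{e^\eta-1}\kappa\,|V-m|.$$
Since $\mathbb E(V-V')^2\le2\mathbb E(V-m)^2$, the two cases give
$$\mathbb E\big[(U-U')^2;\,|\tau|\le\eta\big]\le2\Big(1+\frac{(e^\eta-1)^2}{\kappa^2}\Big)\mathbb E(V-m)^2.$$
A sufficiently small $\eta$ finishes the proof. ∎

## Appendix B. The Information in One Weak Observation

**Lemma 2.** *For every $\lambda\in[0,\infty)$ and $\delta>0$ there is $\epsilon>0$ such that the following hold for every prior $w$.*

*(i) Let $W$ have outputs $P_i$, and put $d_{ij}=d(P_i,P_j)$. If $\int\bar f_\lambda(p_i,p_j)\,d\mu\le(1+\epsilon)d_{ij}^2$ for all $i,j$, then*
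$$|J(w,W)-S|\le\delta S,\qquad S=\frac14\sum_{ij}w_iw_jd_{ij}^2.$$

*(ii) If $\sigma\|x_i-x_j\|^2\le\epsilon$ for all $i,j$, the same conclusion holds for $W=\mathsf N_\sigma$ with $S=\frac\sigma4\sum_{ij}w_iw_j\|x_i-x_j\|^2$.*

*Proof.* For $u,u'>0$ and $\tau=\tau(u,u')$, direct substitution gives
$$\bar f_\lambda(u^2,u'^2)=4uu'\,\frac{\sinh\alpha\tau}\alpha\,\frac{\sinh\lambda\tau}\lambda\ \ge\ 4uu'\,\tau\sinh\tau=4(u-u')^2\,\frac\tau2\coth\frac\tau2.\tag{41}$$
The expression $4uu'\tau\sinh\tau$ equals $\bar f_0(u^2,u'^2)$. The function $\frac\tau2\coth\frac\tau2$ is at least 1 and strictly increasing in $|\tau|$. Hence $\bar f_\lambda-4(u-u')^2$ is nonnegative everywhere. Where $|\tau|>\eta$, it is at least $c_\eta\bar f_\lambda$, with $c_\eta=1-\frac2\eta\tanh\frac\eta2>0$.

Let $\tau_{ij}=\tau(\sqrt{p_i},\sqrt{p_j})$. The hypothesis of (i) therefore implies
$$\Delta:=\sum_{ij}w_iw_j\int_{|\tau_{ij}|>\eta}\bar f_\lambda(p_i,p_j)\,d\mu\le\frac{4\epsilon S}{c_\eta}.$$
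Apply Lemma 1, with accuracy $\delta/2$, to $x=p(y)$ and integrate over $y$:
$$(1-\delta/2)(S-\Delta/4)\le J(w,W)\le(1+\delta/2)S+\Delta.$$
Taking $\epsilon\le\delta c_\eta/8$ proves (i).

For (ii), put $z=\sigma\|x_i-x_j\|^2$. The two output laws have $d^2=8(1-e^{-z/8})$ and $\int\bar f_\lambda=2(e^{\alpha\lambda z/2}-1)/(\alpha\lambda)$. Both quantities are $z(1+o(1))$ as $z\to0$, so (i) applies. ∎

## Appendix C. Sublinearity of Capacity

**Lemma 3.** *For $\lambda\in[0,\infty)$, the function $G_\lambda(K,t)$ is nondecreasing in $t$, and $G_\lambda(K,t)/t$ is nonincreasing.*

*Proof.* The first assertion is data processing. For the second, we may take $K$ finite. Let $q$ be a density attaining the infimum in (7) for $m$ uses of $\mathsf N_u$. For $m+1$ uses, put $\tilde q(y)=\prod_{j=1}^{m+1}q(y_{\setminus j})^{1/m}$, where $y_{\setminus j}$ omits the $j$th output.

The Loomis–Whitney inequality [25] states that
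$$\int\prod_j\varphi_j(y_{\setminus j})^{1/m}\le\prod_j\Big(\int\varphi_j\Big)^{1/m}$$
for nonnegative $\varphi_j$. It shows that $\int\tilde q\le1$.

Let $p_m$ be the output density of $m$ uses with a given input. Then $p_{m+1}(y)=\prod_jp_m(y_{\setminus j})^{1/m}$. Applying the inequality again, with $\varphi_j=p_m^\alpha q^{-\lambda}$, gives
$$\frac1\lambda\log\int p_{m+1}^\alpha\tilde q^{-\lambda}\le\frac{m+1}m\,G_\lambda(K,mu).$$
At $\lambda=0$, this follows directly by taking expectations of logarithms. Normalizing $\tilde q$ can only decrease the left side. Hence $G_\lambda(K,(m+1)u)/(m+1)\le G_\lambda(K,mu)/m$.

Iteration proves the assertion for rational ratios of the two values of $t$. Monotonicity extends it to all ratios. ∎

## Appendix D. Uniform Mixing

The next lemma is a standard estimate for Gibbs measures; see [26]. We include a proof because uniformity over $\mathcal M$ is needed.

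**Lemma 4.** *There is a sequence $\epsilon_m\to0$, depending only on $B$ and $\beta$, such that for every $g\in\mathcal M$, every past $x$, and every nonnegative function $\varphi$ of the last $m$ symbols,*
$$\Big|\mathbb E_g[\varphi(X_{2m})\mid X_0=x]-\int\varphi\,d\nu_g\Big|\le\epsilon_m\int\varphi\,d\nu_g.$$

*Proof.* Assume $\varphi\not\equiv0$. Let $\mathcal L\psi(x)=\sum_yg(y|x)\psi(xy)$. Let $\mathcal C_a$ be the set of positive functions whose logarithm varies by at most $a\beta^j$ on pasts that agree in their last $j$ symbols, for every $j\ge0$.

Put $a=2B/(1-\beta)$ and $\theta=(1-\beta)/2$. By (21), $\mathcal L^m\varphi\in\mathcal C_a$ and $\mathcal L\mathcal C_a\subset\mathcal C_{B+\beta a}=\mathcal C_{(1-\theta)a}$.

For $\psi\in\mathcal C_a$, subtracting $\theta\inf\mathcal L\psi$ from $\mathcal L\psi$ multiplies logarithmic variations by at most $1/(1-\theta)$. So the difference is again in $\mathcal C_a$. Its supremum is at most $(1-\theta e^{-a})\sup\psi$.

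Iterate this $m$ times, starting from $\psi=\mathcal L^m\varphi$. Since $\mathcal L$ preserves constants, the oscillation of $\mathcal L^{2m}\varphi$ is at most $(1-\theta e^{-a})^m\sup\psi$. By stationarity, $\int\mathcal L^{2m}\varphi\,d\nu_g=\int\varphi\,d\nu_g$ and $\sup\psi\le e^a\int\varphi\,d\nu_g$. Take $\epsilon_m=e^a(1-\theta e^{-a})^m$. ∎

## Appendix E. A Sufficient Condition for Regularity

**Lemma 5.** *We have $d\le d_\infty$. A class that is totally bounded in $d_\infty$ is $\lambda$-regular for every $\lambda\in[0,\infty)$.*

*Proof.* The inequality between the logarithmic and arithmetic means gives
$$2|\sqrt p-\sqrt{p'}|\le|\log(p/p')|\,\frac{\sqrt p+\sqrt{p'}}2.$$
Taking $L^2$ norms proves $d\le d_\infty$.

If the class is totally bounded in $d_\infty$, its closure in that distance is compact. On this closure, the identity map from $d_\infty$ to $d$ is a continuous bijection, so its inverse is uniformly continuous. Thus $d(P,P')\to0$ forces $d_\infty(P,P')\to0$ uniformly over the class. By (13) and (40),
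$$D_\alpha(P\|P')\le\alpha\int f_\lambda(p,p')\,d\mu\le\frac\alpha2\,e^{\alpha d_\infty(P,P')}\,d^2(P,P'),$$
which proves (11). ∎
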